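\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\title[Smooth convergence of the Bergman iteration]{A short proof of the smooth convergence of the Bergman iteration to the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\HL}{\mathcal{H}(L)}
\newcommand{\Tk}{\mathcal{T}_{k,\mu}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Hilb}{\mathrm{Hilb}_{k,\mu}}
\newcommand{\FS}{\mathrm{FS}_k}
\newcommand{\tphi}{\widetilde{\phi}}

\begin{document}

\begin{abstract}
The Bergman iteration $\phi_k^{(m)}$ on a polarized manifold is a discretization of the K\"ahler-Ricci flow $\phi_t$ with time step $1/k$. Takahashi's theorem asserts that it converges smoothly to the flow in the Calabi-Yau and (anti-) canonical settings. We give a short proof, which shows that $\phi_k^{(m)}-\phi_{m/k}=O(k^{-1})$ in every $C^l$-norm while $m/k$ stays bounded. By Cauchy's inequalities, one step of the iteration turns a $C^0$-estimate into a $C^l$-estimate at the cost of a factor $k^l$, and this cost need only be paid at the last step. This observation replaces the estimates on the symmetric space of Bergman metrics, the moment map and bounded geometry used in the original argument.
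\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a compact connected complex manifold of dimension $n$ with an ample line bundle $L$. We write hermitian metrics on $L$ locally as $e^{-\phi}$ and call $\phi$ a weight, so that the difference of two weights is a function on $X$. Let $\HL$ be the set of smooth weights with positive curvature, with the $C^\infty$-topology. For $\phi\in\HL$ put
\[
\omega_\phi:=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi,\qquad
\MA(\phi):=\frac1V\frac{\omega_\phi^n}{n!},\qquad V:=\frac{c_1(L)^n}{n!}.
\]
We attach a second volume form $\mu(\phi)$ to $\phi$ in one of the following ways.

\medskip
\noindent{\it The Calabi-Yau setting} $({\bf S}_0)$.
Here $\mu(\phi)=\mu_0$ is a fixed smooth positive volume form of total mass one. The basic example is the multiple of $\Omega\wedge\bar\Omega$ determined by a nowhere vanishing holomorphic $n$-form $\Omega$, but we allow any $(X,L)$ and any such $\mu_0$.

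\medskip
\noindent{\it The (anti-) canonical setting} $({\bf S}_\pm)$.
Here $L=\pm K_X$, and $\mu(\phi)=e^{\pm\phi}$ is the volume form defined by the metric.

\medskip
The three cases can be treated together, because
\begin{equation}\label{mu}
\mu(\phi+u)=e^{\lambda u}\mu(\phi)
\end{equation}
with $\lambda=0$ in $({\bf S}_0)$ and $\lambda=\pm1$ in $({\bf S}_\pm)$. Fix $\phi_0\in\HL$. The {\it K\"ahler-Ricci flow}
\begin{equation}\label{flow}
\frac{\partial\phi_t}{\partial t}=\log\frac{\MA(\phi_t)}{\mu(\phi_t)}
\end{equation}
starting from $\phi_0$ has a solution $\phi_t\in\HL$ which is smooth on $X\times[0,\infty)$; see \cite{Cao85} and \cite[Sections 3 and 4]{Ber13}.

Let $k$ be so large that $kL$ is very ample, and let $N_k:=\dim H^0(X,kL)$. A weight $\phi$ gives an inner product $\Hilb(\phi)$ on $H^0(X,kL)$, and an inner product $H$ with orthonormal basis $(s_i)$ gives a weight $\FS(H)\in\HL$, called a {\it Bergman metric}:
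\[
\|s\|^2_{\Hilb(\phi)}:=\int_X|s|^2e^{-k\phi}\mu(\phi),\qquad
\FS(H):=\frac1k\log\Big(\frac1{N_k}\sum_{i=1}^{N_k}|s_i|^2\Big).
\]
The {\it Bergman iteration} is the orbit of $\phi_0$ under $\Tk:=\FS\circ\Hilb$, that is,
\[
\phi_k^{(0)}:=\phi_0,\qquad \phi_k^{(m+1)}:=\Tk(\phi_k^{(m)}).
\]
Donaldson \cite{Don09} suggested that such iterations approximate the Ricci flow. Berman \cite{Ber13} confirmed this by proving that $\phi_k^{(m)}\to\phi_t$ uniformly in the {\it double scaling limit}, in which $k\to\infty$ and $m=m(k)$ satisfies $m/k\to t$.

\subsection{The main result}
Our aim is a short proof of the smooth convergence theorem of Takahashi \cite[Theorem 1.1]{Tak18}. We obtain it for the weights as well as for their curvatures.

\begin{theorem}\label{main}
Consider any of the settings $({\bf S}_0)$, $({\bf S}_\pm)$ and any $\phi_0\in\HL$. For every $T>0$ and every integer $l\ge0$ there are constants $C$ and $k_0$ such that
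\begin{equation}\label{weights}
\big\|\phi_k^{(m)}-\phi_{m/k}\big\|_{C^l}\le Ck^{-1}
\end{equation}
and
\begin{equation}\label{forms}
\big\|\omega_{\phi_k^{(m)}}-\omega_{\phi_t}\big\|_{C^l}\le C\big(k^{-1}+|m/k-t|\big)
\end{equation}
whenever $k\ge k_0$, $0\le m\le kT$ and $0\le t\le T$. In particular, $\omega_{\phi_k^{(m)}}\to\omega_{\phi_t}$ in the $C^\infty$-topology in every double scaling limit $m/k\to t$, and the error is $O(k^{-1})$ in each $C^l$-norm if $m=kt+O(1)$.
\end{theorem}

\begin{remark}
In \cite{Tak18} the rate is written as $O(k^{-1})$, without the term $|m/k-t|$. This has to be understood as a comparison with the flow at time $m/k+O(k^{-1})$. Indeed, by \eqref{weights}, that rate holds for a given sequence $m(k)$ if and only if $\omega_{\phi_{m/k}}-\omega_{\phi_t}=O(k^{-1})$. For $t=0$ and $m=\lfloor\sqrt k\rfloor$, for instance, the error has exact order $k^{-1/2}$ unless $\partial_t\omega_{\phi_t}$ vanishes at $t=0$.
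\end{remark}

The proof rests on two lemmas. Lemma \ref{approx} corrects the flow to a path $\tphi_t=\phi_t+O(k^{-1})$ which is an orbit of $\Tk$ up to an error $O(k^{-r-2})$ per step, for any prescribed $r$. Lemma \ref{step} says that $\Tk$ has Lipschitz constant at most $1+1/k$ from $C^0$ to $C^0$ and, near this path, at most $Ck^l$ from $C^0$ to $C^l$. We use the first bound for all steps but the last, and the second bound for the last. This gives $\phi_k^{(m)}-\tphi_{m/k}=O(k^{l-r-1})$ in $C^l$, and we take $r=l$.

Besides the existence of the flow, we quote only two classical analytic facts: the expansion of the Bergman function and the solvability of the linear heat equation.

\subsection{Relation with other results}
The corrected flow of Lemma \ref{approx} is due to Takahashi \cite{Tak18}, who adapted constructions of Donaldson \cite{Don01} and Fine \cite{Fin10}. We derive it by one linearization valid in all three settings. The $C^0$-bound in Lemma \ref{step}, and its use to add up the errors, are due to Berman \cite{Ber13}.

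The new point is the passage from $C^0$ to $C^l$. In \cite[Lemmas 2.2--2.8]{Tak18} the corrected flow is approximated a second time, now by Bergman metrics. The map $\FS$ is then inverted quantitatively to bound a distance between inner products. Finally, estimates from \cite{Fin10} for the moment map and for metrics of bounded geometry are applied along a geodesic of inner products. The inversion, as written in the arXiv version, relies on the surjectivity of the Hilbert map, which has since been found to fail in general \cite{Sun22,Has25}.

We need none of these steps. Going back one iteration, we compare the inner products $\Hilb(\phi_k^{(m-1)})$ and $\Hilb(\tphi_{(m-1)/k})$, which are close simply because their integrands are close. That close inner products give $C^l$-close Bergman metrics, up to a power of $k$, is an idea of Donaldson \cite[Proposition 27]{Don01}. Versions of it appear in \cite[Lemma 13]{Fin10}, in \cite[Lemma 3.6]{Ioo20} and, with Cauchy estimates, in \cite[Section 4]{Sey10}. The crude version that suffices here is proved directly below.

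The case $m=1$ of Theorem \ref{main} contains the smooth form of Tian's approximation theorem \cite{Tia90,Rua98}, so some input on the asymptotics of Bergman functions is to be expected in any proof.

\section{Estimates}

From now on $k$ is large, and $C$ denotes a constant, independent of $k$, $m$ and $t\in[0,T]$, which may change from line to line. The $C^l$-norms are taken with respect to a fixed metric on $X$, and the $C^0$-norm is the sup-norm.

\subsection{Asymptotics of Bergman functions}
The {\it Bergman function} of $\phi\in\HL$ is $\rho_{k,\mu}(\phi):=\sum_i|s_i|^2e^{-k\phi}$, where $(s_i)$ is orthonormal for $\Hilb(\phi)$. Its expansion goes back to \cite{Tia90,Cat99,Zel98}. The following statement is \cite[Theorems 1.1 and 1.3]{DLM06}, with the twisting bundle taken to be the trivial line bundle with metric $\mu(\phi)/(\omega_\phi^n/n!)$.

\begin{proposition}\label{bergman}
For all integers $r,l\ge0$ and every compact set $K\subset\HL$ there is a constant $C$ such that, for $\phi\in K$,
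\[
\Big\|\rho_{k,\mu}(\phi)\frac{\mu(\phi)}{\omega_\phi^n/n!}-\sum_{j=0}^r b_j(\phi)k^{n-j}\Big\|_{C^l}\le Ck^{n-r-1}.
\]
Here $b_0=1$, and each $b_j(\phi)$ is a universal polynomial in the curvatures of $\omega_\phi$ and of the twisting metric and their covariant derivatives, contracted by $\omega_\phi$.
\end{proposition}

By definition $k(\Tk(\phi)-\phi)=\log(\rho_{k,\mu}(\phi)/N_k)$, and for large $k$ the dimension $N_k$ is a polynomial with leading term $Vk^n$. Taking logarithms therefore gives
\begin{equation}\label{expansion}
k\big(\Tk(\phi)-\phi\big)=\sum_{i=0}^rk^{-i}A_i(\phi)+O(k^{-r-1}),\qquad
A_0(\phi)=\log\frac{\MA(\phi)}{\mu(\phi)},
\end{equation}
in every $C^l$-norm, uniformly on compact subsets of $\HL$. All we need to know about the other coefficients is that $A_i(\phi)(x)$ is a smooth function of $x$ and of finitely many derivatives of $\phi$ at $x$.

\subsection{Higher order approximation}
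Let $\Delta_t\eta:=\operatorname{tr}_{\omega_{\phi_t}}\big(\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\eta\big)$. By \eqref{mu}, the linearization of $A_0$ at $\phi_t$ is $\Delta_t-\lambda$. By linear parabolic theory (see, e.g., \cite[Section 7]{HP99}), for each $g\in C^\infty(X\times[0,\infty))$ the problem
\begin{equation}\label{heat}
(\partial_t-\Delta_t+\lambda)\eta=g,\qquad \eta(0)=0,
\end{equation}
has a unique solution $\eta\in C^\infty(X\times[0,\infty))$.

\begin{lemma}\label{approx}
For every integer $r\ge0$ there are $\eta_1,\dots,\eta_r\in C^\infty(X\times[0,\infty))$, independent of $k$ and vanishing at $t=0$, with the following property. Given $T$ and $l$, for large $k$ and all $t\in[0,T]$ the weight
\[
\tphi_t:=\phi_t+\sum_{j=1}^rk^{-j}\eta_j(t)
\]
lies in $\HL$ and satisfies
\[
\big\|\Tk(\tphi_t)-\tphi_{t+1/k}\big\|_{C^l}\le Ck^{-r-2}.
\]
\end{lemma}

\begin{proof}
We replace $1/k$ by a continuous variable $h\ge0$. For a smooth family of weights $\Psi(t,h)$ with $\Psi(t,0)=\phi_t$, put
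\[
E[\Psi]:=\frac{\Psi(t+h,h)-\Psi(t,h)}{h}-\sum_{i=0}^rh^iA_i\big(\Psi(t,h)\big).
\]
The quotient equals $\int_0^1(\partial_t\Psi)(t+\sigma h,h)\,d\sigma$, and positivity of the curvature is an open condition. Hence $E[\Psi]$ is a smooth function of $(x,t,h)$ near $\{h=0\}$. In this proof $O(h^j)$ means $h^j$ times such a smooth function.

The flow equation \eqref{flow} says that $E[\Psi]=O(h)$. For $j\ge1$ and $\eta\in C^\infty(X\times[0,\infty))$, adding $h^j\eta$ to $\Psi$ changes the quotient by $h^j\partial_t\eta+O(h^{j+1})$. It changes $A_0(\Psi)$ by $h^j(\Delta_t-\lambda)\eta+O(h^{j+1})$, and each $h^iA_i(\Psi)$ with $i\ge1$ by $O(h^{j+1})$. Thus
\[
E[\Psi+h^j\eta]=E[\Psi]+h^j(\partial_t-\Delta_t+\lambda)\eta+O(h^{j+1}).
\]
If $E[\Psi]=O(h^j)$, write $E[\Psi]=-h^jg(x,t)+O(h^{j+1})$ and let $\eta_j$ solve \eqref{heat}. Then $E[\Psi+h^j\eta_j]=O(h^{j+1})$. Starting from $\Psi=\phi_t$ and doing this for $j=1,\dots,r$, we obtain $\Psi=\phi_t+\sum_{j=1}^r h^j\eta_j$ with $E[\Psi]=O(h^{r+1})$.

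For small $h_0>0$, the weights $\Psi(t,h)$ with $(t,h)\in[0,T]\times[0,h_0]$ form a compact subset of $\HL$. So \eqref{expansion} applies uniformly to $\tphi_t=\Psi(t,1/k)$ and gives
\[
k\big\|\tphi_{t+1/k}-\Tk(\tphi_t)\big\|_{C^l}\le\big\|E[\Psi](\cdot,t,1/k)\big\|_{C^l}+Ck^{-r-1}\le Ck^{-r-1}.\qedhere
\]
\end{proof}

\subsection{One step of the iteration}
Both bounds in the next lemma come from the same formula.

\begin{lemma}\label{step}
Let $\phi,\psi\in\HL$ and $\delta:=\|\phi-\psi\|_{C^0}$.
\begin{enumerate}
\item We have $\|\Tk(\phi)-\Tk(\psi)\|_{C^0}\le(1+1/k)\,\delta$.
\item If $k\delta\le M$ and $\|\Tk(\psi)-\phi_0\|_{C^1}\le M$, then for every $l\ge0$
\[
\|\Tk(\phi)-\Tk(\psi)\|_{C^l}\le Ck^l\delta,
\]
where $C$ depends on $l$ and $M$ but not on $k$, $\phi$ or $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $(s_i)$ of $H^0(X,kL)$ which is orthonormal for $\Hilb(\psi)$ and orthogonal for $\Hilb(\phi)$, and put $a_i:=\|s_i\|_{\Hilb(\phi)}^{-2}$. Then
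\begin{equation}\label{mean}
\Tk(\phi)-\Tk(\psi)=\frac1k\log\frac{\sum_ia_i|s_i|^2}{\sum_i|s_i|^2}.
\end{equation}
By \eqref{mu}, the integrands defining the two inner products differ by the factor $e^{-(k-\lambda)(\phi-\psi)}$, so
\begin{equation}\label{eigen}
|\log a_i|\le(k+1)\delta.
\end{equation}
At each point, the quotient in \eqref{mean} is a weighted mean of the $a_i$. This proves (1).

For (2), fix finitely many holomorphic charts on which $L$ is trivialized, each containing the closed ball of radius $2$ in $\mathbb C^n$, whose unit balls cover $X$. In such a chart $s=(s_1,\dots,s_{N_k})$ is a nowhere vanishing holomorphic map to $\mathbb C^{N_k}$, which we equip with the Euclidean norm. Given $x$ in the unit ball, set
\[
f(z):=\frac{s(x+z/k)}{|s(x)|},\qquad |z|\le1.
\]
By hypothesis, the function representing $\Tk(\psi)$ has gradient at most $C$ on the ball of radius $2$. Hence
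\[
\log|f(z)|^2=k\big(\Tk(\psi)(x+z/k)-\Tk(\psi)(x)\big)\le C.
\]
Cauchy's integral formula for the vector-valued map $f$ now gives $|\partial^\alpha f(0)|\le C$ for $|\alpha|\le l$, with $C$ independent of $N_k$.

Put $P:=\sum_i|f_i|^2$ and $Q:=\sum_ia_i|f_i|^2$. By \eqref{eigen} and $k\delta\le M$ we have $a_i\ge e^{-2M}$ and $|a_i-1|\le Ck\delta$. Since $\partial^\alpha\bar\partial^\beta|f_i|^2=\partial^\alpha f_i\,\overline{\partial^\beta f_i}$, the Cauchy-Schwarz inequality yields
\[
|\partial^\alpha\bar\partial^\beta P(0)|\le C,\qquad
|\partial^\alpha\bar\partial^\beta(Q-P)(0)|\le Ck\delta\qquad(|\alpha|+|\beta|\le l).
\]
Moreover $P(0)=1$ and $Q(0)\ge e^{-2M}$. So the $l$-jets of $P$ and $Q$ at $0$ lie in a fixed compact convex set of jets with value at least $e^{-2M}$. The map taking the $l$-jet of a positive function to that of its logarithm is smooth, hence Lipschitz on this set. It follows that the derivatives of $\log Q-\log P$ at $0$ of order at most $l$ are bounded by $Ck\delta$. But by \eqref{mean},
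\[
(\log Q-\log P)(z)=k\big(\Tk(\phi)-\Tk(\psi)\big)(x+z/k).
\]
Therefore each derivative of $\Tk(\phi)-\Tk(\psi)$ at $x$ of order $j\le l$ is bounded by $k^{j-1}\cdot Ck\delta\le Ck^l\delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T$, $l$ and an integer $r\ge0$, and let $\tphi_t$ be as in Lemma \ref{approx}. The functions $u_m:=\phi_k^{(m)}-\tphi_{m/k}$ satisfy $u_0=0$ and, for $0\le m\le kT$,
\begin{equation}\label{recursion}
u_{m+1}=\big[\Tk(\phi_k^{(m)})-\Tk(\tphi_{m/k})\big]+\big[\Tk(\tphi_{m/k})-\tphi_{(m+1)/k}\big].
\end{equation}
We estimate this identity twice.

First take $C^0$-norms. Lemma \ref{step} (1) and Lemma \ref{approx} give
\[
\|u_{m+1}\|_{C^0}\le(1+1/k)\|u_m\|_{C^0}+Ck^{-r-2}.
\]
Summing the geometric series, we find for $0\le m\le kT$ that
\begin{equation}\label{C0}
\|u_m\|_{C^0}\le Ck^{-r-1}\big((1+1/k)^m-1\big)\le Ce^Tk^{-r-1}.
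\end{equation}

Now take $C^l$-norms. By \eqref{C0}, $k\|u_m\|_{C^0}$ is uniformly bounded. By Lemma \ref{approx} and the smoothness of $\phi_t$ and the $\eta_j$ on $X\times[0,T+1]$, so is $\|\Tk(\tphi_{m/k})-\phi_0\|_{C^1}$. Thus Lemma \ref{step} (2) applies to the first bracket in \eqref{recursion}, and
\[
\|u_{m+1}\|_{C^l}\le Ck^l\|u_m\|_{C^0}+Ck^{-r-2}.
\]
Together with \eqref{C0} and $u_0=0$, this gives
\begin{equation}\label{Cl}
\big\|\phi_k^{(m)}-\tphi_{m/k}\big\|_{C^l}\le Ck^{l-r-1}\qquad(0\le m\le kT).
\end{equation}

Choose $r=l$. Since $\|\tphi_t-\phi_t\|_{C^l}\le Ck^{-1}$ on $[0,T]$, we obtain \eqref{weights}. Finally, the flow is smooth, so $\|\omega_{\phi_{m/k}}-\omega_{\phi_t}\|_{C^l}\le C|m/k-t|$. Hence \eqref{forms} follows from \eqref{weights} with $l+2$ in place of $l$.
\end{proof}

\begin{remark}
The same estimate gives a complete asymptotic expansion. The function $\eta_j$ does not depend on $r\ge j$, since its equation involves only $A_0,\dots,A_j$ and $\eta_1,\dots,\eta_{j-1}$. Taking $r=l+q$ in \eqref{Cl}, we get for every integer $q\ge0$
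\[
\phi_k^{(m)}=\phi_{m/k}+\sum_{j=1}^qk^{-j}\eta_j(m/k)+O(k^{-q-1})
\]
in every $C^l$-norm, uniformly for $0\le m\le kT$.
\end{remark}

\end{document}
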